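\documentclass[11pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\intM}[1]{\int_{\Sigma}{#1}\,d\mu}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The geometric polyharmonic heat flow near spheres]{A direct proof of convergence to spheres for the geometric polyharmonic heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McCoy, Parkins, G.~Wheeler and V.~Wheeler have shown that the flow
\[
    \partial_t f=(-1)^{p+1}\Delta^pH\,\nu,\qquad p\geq1,
\]
takes every connected closed surface in $\R^3$ with $\|A^o\|_2^2\leq\varepsilon(p)$ to a round sphere, exponentially fast in $C^\infty$.
We give a short proof of this theorem that uses neither localised energy estimates nor a blowup.
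It rests on an alternative at each fixed time.
On the scale of the maximal curvature, either the dissipation absorbs all the error terms in the basic energy estimate, or the Bonnet--Myers argument shows that the whole surface is uniformly convex.
In both cases $\|A^o\|_2^2$ decreases at a definite rate, and Gronwall's inequality then gives exponential decay of every derivative of the curvature.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hamilton's interpolation inequalities for tensors \cite{Hamilton} have constants that are independent of the metric, which makes them a basic tool for geometric flows.
For higher-order flows of closed curves, interpolation in global integrals leads directly to long-time existence; see Dziuk, Kuwert and Sch\"atzle \cite{DKS}, and Parkins and Wheeler \cite{PW}.
For surfaces the $L^2$-norm of curvature is scale-invariant, so curvature may concentrate.
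Kuwert and Sch\"atzle \cite{KS1,KS2} dealt with this for the Willmore flow by combining localised estimates, a lifespan theorem, a blowup construction and a gap theorem.
Their scheme was carried over to surface diffusion by Wheeler \cite{W}, to a sixth-order flow by McCoy, Parkins and Wheeler \cite{MPW}, and to all higher even orders by McCoy, Parkins, G.~Wheeler and V.~Wheeler \cite{MPWW}.

In this article we prove the main theorem of \cite{MPWW} with global integral estimates.
The local results of that paper, which apply also to surfaces far from a sphere, are neither used nor reproved.

Throughout, $\Sigma$ is a connected closed surface and $p\geq1$ is an integer.
A smooth family of immersions $f:\Sigma\times[0,T)\to\R^3$, with unit normal $\nu$ and mean curvature $H$, is a geometric polyharmonic heat flow if
\begin{equation}
    \partial_tf=F\nu,\qquad F:=(-1)^{p+1}\Delta^pH.
    \label{E:flow}\tag{GPHF}
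\end{equation}
The flows of \cite{W} and \cite{MPW} are the cases $p=1$ and $p=2$.
As in \cite{MPWW}, we take short-time existence from the general theory of quasilinear parabolic equations \cite{HP,MM}.

\begin{theorem}[Short-time existence]\label{T:ste}
Every smooth immersion $f_0:\Sigma\to\R^3$ is the initial value of a unique smooth solution of \eqref{E:flow}, defined on a maximal interval $[0,T)$ with $0<T\leq\infty$.
\end{theorem}

Let $A$ be the second fundamental form and $A^o$ its tracefree part.
Our estimates involve only the quantities
\[
    M:=\|A\|_\infty,\qquad
    a_0:=\|A^o\|_2,\qquad
    a_k:=\|\nabla_{(k)}A\|_2\quad(k\geq1).
\]
The first estimate needs no smallness assumption.

\begin{theorem}[Curvature estimate]\label{T:energy}
For every $k\geq0$ there is a constant $C_k=C_k(p)\geq1$ such that, along \eqref{E:flow},
\begin{equation}
    \frac{d}{dt}a_k^2+\frac12a_{k+p+1}^2\leq C_kM^{2p+2}a_k^2 .
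    \label{E:energy}
\end{equation}
\end{theorem}

Estimates of this form are well known.
Localised versions, and their use with Gronwall's inequality, appear in \cite[Section 4]{KS2} and in \cite{W,MPW}.

\subsection{Results for almost-umbilic surfaces}

To use Theorem \ref{T:energy} we must control $M$.
We do so with the following statement about a single immersion, in which $V$ denotes the signed enclosed volume.

\begin{theorem}[Pinching theorem]\label{T:pinching}
There is an absolute constant $\eta\in(0,1)$ such that every smooth immersion $f:\Sigma\to\R^3$ with
\[
    a_0\leq\eta\qquad\text{and}\qquad a_2\leq\eta M^2
\]
has Gauss curvature $K\geq M^2/4$ everywhere, and satisfies $M^3|V|\leq32\pi^2/3$.
\end{theorem}

The proof applies the Bonnet--Myers argument at a point of maximal curvature.
We borrow this device from Hamilton \cite[Section 15]{Hamilton} and Huisken \cite{Huisken}.
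There it is combined with pointwise estimates obtained from the maximum principle, whose place is taken here by the two integral hypotheses.

Theorems \ref{T:energy} and \ref{T:pinching} cover complementary situations.
If $a_{p+1}$ is large compared with $M^{p+1}a_0$, then \eqref{E:energy} with $k=0$ shows that $a_0$ decreases.
If it is not, and $a_0$ is small, then Theorem \ref{T:pinching} applies, and the classical inequalities for positively curved surfaces show again that $a_0$ decreases.
This alternative is the main point of the article, and it gives the following.

\begin{theorem}[Dissipation of the umbilic energy]\label{T:dissipation}
There are $\varepsilon_0\in(0,\eta^2]$ and $c_0>0$, depending only on $p$, such that a solution of \eqref{E:flow} satisfies
\begin{equation}
    \frac{d}{dt}a_0^2\leq-c_0\left(a_{p+1}^2+M^{2p+2}a_0^2\right)
    \label{E:dissipation}
\end{equation}
at every time at which $a_0^2\leq\varepsilon_0$.
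\end{theorem}

The use of $a_0^2$ as a Lyapunov functional for these flows is due to \cite{W,MPW,MPWW}.
For general $p$ its monotonicity is proved in \cite{MPWW} through a hierarchy of Michael--Simon estimates weighted by powers of $H$.
The alternative above replaces that hierarchy.

It also replaces the blowup.
Since volume is preserved, Theorem \ref{T:pinching} gives $M^{2p+2}\leq C(1+a_{p+1}^2)$, and $a_{p+1}^2$ is integrable in time by Theorem \ref{T:dissipation}.
Gronwall's inequality can therefore be applied to \eqref{E:energy} for every $k$, with no further smallness assumption.
We obtain \cite[Theorem 8]{MPWW} in the following form.

\begin{theorem}[Long-time existence and convergence to a round sphere]\label{T:main}
For every $p\geq1$ there is an $\varepsilon_1=\varepsilon_1(p)>0$ such that the following holds.
Let $f_0:\Sigma\to\R^3$ be a smooth immersion of a connected closed surface, oriented so that its signed enclosed volume $V_0$ is positive, and suppose that
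\[
    \left.\intM{|A^o|^2}\right|_{t=0}\leq\varepsilon_1 .
\]
Then the maximal solution of \eqref{E:flow} starting from $f_0$ has $T=\infty$.
Moreover, there are $\delta>0$ and a diffeomorphism $f_\infty$ from $\Sigma$ onto a round sphere of radius $(3V_0/4\pi)^{1/3}$ such that
\[
    \|f(\cdot,t)-f_\infty\|_{C^k(\Sigma,g_0)}\leq C(k,p,f_0)\,e^{-\delta t}
    \qquad\text{for all }k\geq0,\ t\geq0,
\]
where $g_0$ is the metric induced by $f_0$.
\end{theorem}

\begin{remark}
No reparametrisation is needed, and $\delta$ depends only on $p$ and the initial area.
The condition $V_0>0$ can always be arranged.
Indeed, $\varepsilon_1<4\pi$, so Gauss--Bonnet and Willmore's inequality show that $\Sigma$ is a sphere with $\intM{H^2}<32\pi$.
Such an immersion is an embedding \cite[Theorem 6]{LY}, and we may take $\nu$ to point outwards.
\end{remark}

\section{Preliminaries}

Let $g$, $\nabla$ and $d\mu$ be the metric, connection and measure induced by an immersion $f:\Sigma\to\R^3$.
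We write $B_r(x)$ for the \emph{intrinsic} open ball, $d$ for the intrinsic distance, and $|\Sigma|$ for the area.
Our conventions are
\[
    A_{ij}=-(\partial_{ij}f,\nu),\qquad
    H=g^{ij}A_{ij},\qquad
    A^o=A-\tfrac12Hg,\qquad
    V=\frac13\intM{(f,\nu)} .
\]
The volume $V$ is invariant under translations.
The Gauss curvature satisfies
\begin{equation}
    K=\tfrac12|A|^2-|A^o|^2=\tfrac14H^2-\tfrac12|A^o|^2 .
    \label{E:gauss}
\end{equation}
We denote by $\nabla_{(k)}$ the $k$-th iterated covariant derivative.
The symbol $P_r^n(A)$ stands for any universal linear combination of contractions of products
$\nabla_{(i_1)}A\otimes\dots\otimes\nabla_{(i_r)}A$ with $i_1+\dots+i_r=n$.
Constants $C$ may change from line to line.
Except in Section \ref{S:global}, they depend only on $p$ and on the orders of the tensors and derivatives involved.

If $f$ solves \eqref{E:flow} and $\lambda>0$, then so does $\lambda f(\cdot,\lambda^{-2p-2}t)$.
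This rescaling multiplies $M$, $a_k$ and $V$ by $\lambda^{-1}$, $\lambda^{-k}$ and $\lambda^3$ respectively.
As $M>0$ on a closed surface, we may arrange that $M=1$ at any one time.

By the Codazzi equations $\nabla A$ is totally symmetric, and so $\nabla_jH=2\nabla^iA^o_{ij}$.
Hence
\begin{equation}
    |\nabla_{(k)}H|\leq C|\nabla_{(k)}A^o|,\qquad
    |\nabla_{(k)}A^o|\leq|\nabla_{(k)}A|\leq C|\nabla_{(k)}A^o|
    \qquad(k\geq1).
    \label{E:codazzi}
\end{equation}
Thus $a_k$ is comparable to $\|\nabla_{(k)}A^o\|_2$ for every $k\geq0$.
Inequality \eqref{E:ham2} of the Appendix, applied to $\nabla_{(i)}A^o$, gives
\begin{equation}
    a_j\leq Ca_i^{\frac{l-j}{l-i}}a_l^{\frac{j-i}{l-i}}
    \qquad(0\leq i\leq j\leq l,\ i<l).
    \label{E:interp}
\end{equation}
On a surface, Simons' identity reads $\Delta A=\nabla_{(2)}H+2KA^o$.
Pairing it with $A^o$ and integrating by parts, we find
\begin{equation}
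    \intM{|\nabla H|^2}=2\intM{|\nabla A^o|^2}+4\intM{K|A^o|^2}.
    \label{E:simons}
\end{equation}

We also use four classical facts; see \cite{Chavel,doCarmo,Willmore}.
\begin{itemize}
\item (Gauss--Bonnet) $\intM{K}=2\pi\chi(\Sigma)\leq4\pi$.
\item (Willmore) $\intM{H^2}\geq16\pi$.
\item (Bonnet--Myers) A minimising geodesic along which $K\geq1/4$ has length at most $2\pi$.
\item (Lichnerowicz) If $K\geq1/4$ on $\Sigma$, then every nonzero eigenvalue of $-\Delta$ is at least $1/2$.
\end{itemize}

\section{Evolution equations and the curvature estimate}

For any normal variation $\partial_tf=F\nu$ one has the standard formulae (see \cite{HP})
\begin{equation}
\begin{aligned}
    \partial_tg&=2FA, &\qquad \partial_td\mu&=FH\,d\mu,\\
    \partial_tA_{ij}&=-\nabla_i\nabla_jF+FA_{il}A^l_j, &\qquad \partial_tH&=-\Delta F-|A|^2F .
\end{aligned}
\label{E:evolution}
\end{equation}
In our case $F=-(-\Delta)^pH$, so the volume is preserved and the area does not increase:
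\begin{equation}
    \frac{d}{dt}V=\intM{F}=0,\qquad
    \frac{d}{dt}|\Sigma_t|=-\intM{H(-\Delta)^pH}\leq0 .
    \label{E:volarea}
\end{equation}
By \eqref{E:gauss} and Gauss--Bonnet,
\begin{equation}
    \frac{d}{dt}a_0^2=\frac12\frac{d}{dt}\intM{|A|^2}=\frac12\frac{d}{dt}\intM{H^2}.
    \label{E:GB}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:energy}]
The time derivative of the Christoffel symbols is linear in $\nabla(FA)$, so it has the form $P_2^{2p+1}(A)$.
Induction on $k$, starting from \eqref{E:evolution}, gives
\[
    \partial_t\nabla_{(k)}A=(-1)^p\nabla_{(k+2)}\Delta^pH+P_3^{k+2p}(A).
\]
By the Codazzi equations, the Ricci identity and the Gauss equation, any permutation of the $m+2$ indices of $\nabla_{(m)}A$, $m\geq2$, changes this tensor by a term $P_3^{m-2}(A)$.
Now $\nabla_{(k+2)}\Delta^pH$ is obtained from $\nabla_{(k+2p+2)}A$ by contracting $p+1$ pairs of indices.
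We may therefore rearrange these indices to get
\[
    \partial_t\nabla_{(k)}A
    =(-1)^p\nabla^{i_{p+1}}\cdots\nabla^{i_1}\nabla_{i_1}\cdots\nabla_{i_{p+1}}\nabla_{(k)}A+P_3^{k+2p}(A).
\]
Put $n=k+p$.
Pairing with $2\nabla_{(k)}A$ and integrating by parts $p+1$ times yields
\[
    \frac{d}{dt}\intM{|\nabla_{(k)}A|^2}+2a_{n+1}^2=\intM{P_4^{2n}(A)},
\]
where the right hand side includes the terms from $\partial_tg$ and $\partial_td\mu$.

If a factor in some term on the right carries more than $n$ derivatives, we integrate by parts until it carries exactly $n$.
The other three factors then share the remaining $n$.
So we may assume that no factor carries more than $n$ derivatives, and \eqref{E:product} bounds the right hand side by $CM^2a_n^2$.
Using \eqref{E:GB} when $k=0$, and then \eqref{E:interp} and Young's inequality, we conclude that
\[
    \frac{d}{dt}a_k^2+a_{n+1}^2
    \leq CM^2a_n^2
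    \leq CM^2a_k^{\frac{2}{p+1}}a_{n+1}^{\frac{2p}{p+1}}
    \leq\frac12a_{n+1}^2+C_kM^{2p+2}a_k^2 . \qedhere
\]
\end{proof}

\section{Proof of the Pinching Theorem}

\begin{proof}[Proof of Theorem \ref{T:pinching}]
The statement is scale-invariant, so let $M=1$, and choose $x\in\Sigma$ with $|A|(x)=1$.
We apply Lemma \ref{L:sobolev}, using \eqref{E:sup} for $A^o$ and \eqref{E:osc} for $A$.
This gives
\[
    |A^o|\leq C\eta\quad\text{on }\Sigma,\qquad
    |A|\geq1-C\eta^{1/2}\quad\text{on }B_7(x).
\]
By \eqref{E:gauss} we can fix $\eta$ so small that $K\geq1/4$ on $B_7(x)$.

Suppose that some point had distance greater than $2\pi$ from $x$.
A minimising geodesic from $x$ to that point would have an initial segment of length strictly between $2\pi$ and $7$.
This segment lies in $B_7(x)$, which contradicts Bonnet--Myers.
Hence every point is within distance $2\pi$ of $x$, and $K\geq1/4$ on all of $\Sigma$.
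Gauss--Bonnet now gives $|\Sigma|\leq16\pi$, and so
\[
    |V|=\frac13\left|\intM{(f-f(x),\nu)}\right|\leq\frac13\cdot2\pi\cdot16\pi . \qedhere
\]
\end{proof}

\section{Exponential decay of the umbilic energy}

\begin{proof}[Proof of Theorem \ref{T:dissipation}]
The two sides of \eqref{E:dissipation} scale in the same way, so we may assume that $M=1$ at the time in question.
Let $C_0\geq1$ be the constant of Theorem \ref{T:energy} for $k=0$.

\emph{Case 1: $a_{p+1}^2\geq4C_0a_0^2$.}
Then \eqref{E:energy} gives
\[
    \frac{d}{dt}a_0^2\leq-\frac14a_{p+1}^2\leq-\frac18\left(a_{p+1}^2+a_0^2\right).
\]

\emph{Case 2: $a_{p+1}^2<4C_0a_0^2$.}
By \eqref{E:interp} we have $a_j\leq Ca_0$ for $0\leq j\leq p+1$, and in particular for $j=2$.
If $\varepsilon_0$ is small enough, Theorem \ref{T:pinching} and \eqref{E:sup} therefore give
\[
    K\geq\frac14,\qquad\|A^o\|_\infty\leq Ca_0 .
\]
From \eqref{E:GB} and \eqref{E:evolution} we compute
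\begin{equation}
\begin{aligned}
    \frac{d}{dt}a_0^2
    &=-\intM{F\left(\Delta H+H|A^o|^2\right)}\\
    &=-\intM{H(-\Delta)^{p+1}H}+\intM{H|A^o|^2(-\Delta)^pH}.
\end{aligned}
\label{E:exact}
\end{equation}
Expanding $H$ in eigenfunctions of $-\Delta$, and using the Lichnerowicz bound and then \eqref{E:simons}, we find
\[
    \intM{H(-\Delta)^{p+1}H}\geq2^{-p}\intM{|\nabla H|^2}\geq2^{-p}a_0^2 .
\]
In the last integral of \eqref{E:exact} we integrate by parts $p$ times and apply the product rule.
An undifferentiated factor $H$ is bounded by $\sqrt2$, and derivatives of $H$ are bounded by \eqref{E:codazzi}.
Thus
\begin{align*}
    \left|\intM{H|A^o|^2\Delta^pH}\right|
    &\leq C\sum_{i+j=p}\intM{|\nabla_{(i)}A^o||\nabla_{(j)}A^o||\nabla_{(p)}A^o|}\\
    &\qquad+C\sum_{i+j+l=p}\intM{|\nabla_{(i)}A^o||\nabla_{(j)}A^o||\nabla_{(l)}A^o||\nabla_{(p)}A^o|}\\
    &\leq C\left(\|A^o\|_\infty+\|A^o\|_\infty^2\right)a_p^2
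    \leq Ca_0^3,
\end{align*}
where we used \eqref{E:product} and $a_0\leq1$.
For $\varepsilon_0$ small enough it follows that
\[
    \frac{d}{dt}a_0^2\leq-2^{-p-1}a_0^2\leq-\frac{2^{-p-1}}{1+4C_0}\left(a_{p+1}^2+a_0^2\right).
\]
So \eqref{E:dissipation} holds in both cases with $c_0=2^{-p-1}/(1+4C_0)$.
\end{proof}

We now fix $\varepsilon_1:=\varepsilon_0/2$.

\begin{corollary}\label{C:decay}
If $a_0^2\leq\varepsilon_1$ at $t=0$, then
\begin{equation}
    a_0^2(t)\leq\varepsilon_1e^{-3\delta t}\quad(0\leq t<T),
    \qquad
    \int_0^Ta_{p+1}^2\,dt\leq\frac{\varepsilon_1}{c_0},
    \label{E:decay0}
\end{equation}
where $3\delta:=c_0\left(8\pi/|\Sigma_0|\right)^{p+1}$.
\end{corollary}

\begin{proof}
The function $a_0^2$ is nonincreasing as long as it is at most $\varepsilon_0$, so it never reaches $\varepsilon_0$.
Hence \eqref{E:dissipation} holds on $[0,T)$, and integrating it gives the second bound.
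By Willmore's inequality and \eqref{E:volarea},
\[
    8\pi\leq\frac12\intM{H^2}\leq M^2|\Sigma_t|\leq M^2|\Sigma_0| .
\]
Thus \eqref{E:dissipation} implies $\frac{d}{dt}a_0^2\leq-3\delta a_0^2$, which gives the first.
\end{proof}

\section{Global existence and convergence of the flow}\label{S:global}

In this section $f$ is the maximal solution in Theorem \ref{T:main}.
Constants may now depend also on $f_0$, but not on $t$.

\begin{proposition}[Decay of all curvature derivatives]\label{P:decay}
The function $M$ is bounded on $[0,T)$, and for every $k\geq0$,
\begin{equation}
    \|\nabla_{(k)}A^o\|_\infty\leq Ce^{-\delta t}\qquad(0\leq t<T).
    \label{E:decay}
\end{equation}
\end{proposition}

\begin{proof}
At every time $a_0\leq\eta$ and $V=V_0>0$.
By Theorem \ref{T:pinching}, either $\eta M^2<a_2$ or $M^3V_0\leq32\pi^2/3$.
In both cases
\begin{equation}
    M^2\leq C(1+a_2).
    \label{E:Mbound}
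\end{equation}
By \eqref{E:interp} we have $a_2^{p+1}\leq Ca_0^{p-1}a_{p+1}^2$, and so $M^{2p+2}\leq C(1+a_{p+1}^2)$.
For $k\geq1$, Theorem \ref{T:energy} now gives
\[
    \frac{d}{dt}a_k^2+2\delta a_k^2+\frac12a_{k+p+1}^2\leq Ca_{p+1}^2a_k^2+Ca_k^2 .
\]
By \eqref{E:interp} and Young's inequality, the last term is at most $\frac12a_{k+p+1}^2+Ca_0^2$.
In view of the first bound in \eqref{E:decay0}, the function $y=e^{2\delta t}a_k^2$ satisfies
\[
    y'\leq Ca_{p+1}^2\,y+Ce^{-\delta t}.
\]
Gronwall's inequality and the second bound in \eqref{E:decay0} show that $y$ is bounded on $[0,T)$.
Thus $a_k\leq Ce^{-\delta t}$ for every $k\geq0$.
By \eqref{E:Mbound}, $\Lambda:=\sup_{[0,T)}M$ is finite.
Applying \eqref{E:sup} to $\nabla_{(k)}A^o$ on the rescaled immersions $\Lambda f(\cdot,t)$ gives \eqref{E:decay}.
\end{proof}

It remains to integrate in time, as in \cite[Section 14]{Hamilton}.

\begin{proof}[Proof of Theorem \ref{T:main}]
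Call a time-dependent tensor $S$ \emph{decaying} if $\|\nabla_{(j)}S\|_\infty\leq C(j)e^{-\delta t}$ on $[0,T)$ for every $j\geq0$.
By Proposition \ref{P:decay} and \eqref{E:codazzi}, $F$ is decaying, and $A$ and each of its covariant derivatives are bounded.
The equations $\nabla_i\nu=A_i^j\nabla_jf$ and $\nabla_i\nabla_jf=-A_{ij}\nu$ then bound each covariant derivative of $\nu$.
Let $\bar\nabla$ be the connection of $g_0$, and let $\Gamma=\nabla-\bar\nabla$ be the difference tensor.
It follows that $\partial_tg=2FA$, $\partial_t\Gamma$ and the components of $\partial_tf=F\nu$ are all decaying.
Integrating the bound for $\partial_tg$ gives
\begin{equation}
    C^{-1}g_0\leq g\leq Cg_0\qquad\text{on }[0,T).
    \label{E:metrics}
\end{equation}

We claim that every decaying $S$ satisfies $\|\bar\nabla_{(k)}S\|_\infty\leq Ce^{-\delta t}$ for each $k$.
This is clear for $k=0$.
Suppose that it holds for all orders below $k$.
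Applying it to $\partial_t\Gamma$ and integrating in time, we see that $\bar\nabla_{(i)}\Gamma$ is bounded for $i<k$.
Now $\bar\nabla_{(k)}S$ is a sum of contractions of products, each consisting of one factor $\nabla_{(j)}S$ with $j\leq k$ and some factors $\bar\nabla_{(i)}\Gamma$ with $i<k$.
The claim follows by induction.

In particular $\|\partial_tf\|_{C^k(\Sigma,g_0)}\leq Ce^{-\delta t}$ for every $k$.
Hence, as $t\nearrow T$, the maps $f(\cdot,t)$ converge in $C^\infty$ to a map $f_T$, with
\[
    \|f(\cdot,t)-f_T\|_{C^k(\Sigma,g_0)}\leq C\int_t^Te^{-\delta\tau}\,d\tau .
\]
By \eqref{E:metrics}, $f_T$ is an immersion.
If $T$ were finite, Theorem \ref{T:ste} would restart the flow from $f_T$.
The two solutions would join smoothly, because \eqref{E:flow} expresses all time derivatives in terms of spatial ones.
This contradicts maximality, so $T=\infty$ and the convergence is exponential.

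By \eqref{E:decay} the limit $f_\infty$ has $A^o\equiv0$.
Its mean curvature is constant by \eqref{E:codazzi}, and nonzero since $\Sigma$ is closed.
Then $f_\infty-(2/H)\nu$ has zero derivative, so $f_\infty$ maps into a round sphere.
An immersion of a connected closed surface into a sphere is a covering map, and therefore a diffeomorphism.
The enclosed volume is $V_0$ by \eqref{E:volarea}, so the radius is $(3V_0/4\pi)^{1/3}$.
\end{proof}

\section{Appendix: Interpolation and Sobolev inequalities}

\begin{theorem}[Hamilton {\cite[Corollaries 12.6 and 12.7]{Hamilton}}]\label{T:hamilton}
Let $S$ be a smooth tensor field on a closed Riemannian surface, and let $0<j<n$.
Then, with constants independent of the metric,
\begin{align}
    \|\nabla_{(j)}S\|_{2n/j}&\leq C\|S\|_\infty^{1-j/n}\|\nabla_{(n)}S\|_2^{j/n},
    \label{E:ham1}\\
    \|\nabla_{(j)}S\|_{2}&\leq C\|S\|_2^{1-j/n}\|\nabla_{(n)}S\|_2^{j/n}.
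    \label{E:ham2}
\end{align}
\end{theorem}

Both inequalities come from integration by parts and H\"older's inequality, and both are trivially true for $j=0$ and $j=n$.
Suppose that $n\geq1$, $0\leq i_1,\dots,i_r\leq n$ and $i_1+\dots+i_r=2n$.
H\"older's inequality with exponents $2n/i_1,\dots,2n/i_r$ and \eqref{E:ham1} give
\begin{equation}
    \intM{|\nabla_{(i_1)}S|\cdots|\nabla_{(i_r)}S|}\leq C\|S\|_\infty^{r-2}\|\nabla_{(n)}S\|_2^2 .
    \label{E:product}
\end{equation}

The next lemma is the usual Sobolev embedding on a surface of bounded curvature.

\begin{lemma}\label{L:sobolev}
Let $f:\Sigma\to\R^3$ be a smooth immersion with $|A|\leq1$.
For every smooth tensor field $S$ and all $x,y\in\Sigma$,
\begin{align}
    \|S\|_\infty&\leq C\left(\|S\|_2+\|\nabla_{(2)}S\|_2\right),
    \label{E:sup}\\
    \bigl||S|(x)-|S|(y)\bigr|&\leq C\bigl(1+d(x,y)\bigr)\|S\|_\infty^{1/2}\|\nabla_{(2)}S\|_2^{1/2},
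    \label{E:osc}
\end{align}
where $C$ is independent of $\Sigma$ and $f$.
\end{lemma}

\begin{proof}
Fix $x\in\Sigma$, and let $\phi$ be the orthogonal projection of $f-f(x)$ onto the plane $\nu(x)^\perp$.
On $B_1(x)$ the angle between $\nu$ and $\nu(x)$ is at most $1$.
Since $\cos1>1/2$, we have $|v|/2\leq|d\phi(v)|\leq|v|$ there.
Let $D\subset\nu(x)^\perp$ be the open disc of radius $1/2$ about the origin.
Each radial segment in $D$ lifts through $\phi$ to a curve starting at $x$, because the lift has length less than $1$ and so cannot leave $B_1(x)$.
These lifts define an embedding $\psi:D\to\Sigma$ with $\phi\circ\psi=\mathrm{id}$ and $|w|\leq|d\psi(w)|\leq2|w|$.
A curve from $x$ of length less than $1/2$ projects into $D$, so $\psi(D)\supset B_{1/2}(x)$ by uniqueness of lifts.

The function $u=|S|\circ\psi$ is Lipschitz, with $|du|\leq2|\nabla S|\circ\psi$ almost everywhere.
Morrey's inequality on the Euclidean disc $D$, followed by \eqref{E:ham1} with $j=1$ and $n=2$, gives
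\[
    \sup_Du-\inf_Du\leq C\|du\|_{L^4(D)}\leq C\|\nabla S\|_4\leq C\|S\|_\infty^{1/2}\|\nabla_{(2)}S\|_2^{1/2}.
\]
Applying this at successive points of a minimising geodesic proves \eqref{E:osc}.
For \eqref{E:sup}, take $x$ to be a maximum point of $|S|$.
Since $\inf_Du\leq C\|S\|_2$, we obtain
\[
    \|S\|_\infty\leq C\|S\|_2+C\|S\|_\infty^{1/2}\|\nabla_{(2)}S\|_2^{1/2},
\]
and Young's inequality finishes the proof.
\end{proof}

\end{document}
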